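\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\del}{\partial}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Incompressible Trisections of 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a trisection of a closed, orientable 3-manifold incompressible if its handlebodies, their pairwise intersections and its triple curves are all $\pi_1$-injective. We determine which 3-manifolds have one. In particular every hyperbolic 3-manifold does, whether or not it is Haken, and so its fundamental group is a triangle of free groups with contractible development. The proof works in all dimensions $n\ge3$. It shows that every closed, orientable, negatively curved $n$-manifold is a union of $n$ $\pi_1$-injective 1-handlebodies, which is the least possible number. We end by showing that a closed, orientable 3-manifold whose group is not virtually solvable has infinitely many unstabilized trisections.
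\end{abstract}

\maketitle

\section{Introduction}

Every closed, orientable 3-manifold has a Heegaard splitting, but the two handlebodies carry the whole fundamental group. An incompressible surface gives pieces whose groups inject, but many 3-manifolds contain no such surface. Following the four dimensional work of Gay and Kirby \cite{GK}, Koenig \cite{Koenig} studied decompositions of 3-manifolds into three handlebodies, and proved a stabilization theorem for them. Coffey and Rubinstein \cite{CR} found a small cancellation condition, the disk-condition, under which three handlebodies inject into their union. They verified it for non-Haken Seifert fibered spaces with infinite group and for certain Dehn fillings and branched covers. Hara and Kitayama \cite{HK} proposed tribranched surfaces as a substitute for incompressible surfaces, calling them strongly essential when, in addition to being essential, they have injective complementary pieces. Friedl, Kitayama and Nagel \cite{FKN} constructed essential tribranched surfaces whenever $\pi_1$ has rank at least four, with no claim that the pieces inject.

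In this paper we show that, outside of a short list of exceptions, a 3-manifold can always be cut into exactly three injective handlebodies, meeting along three connected injective surfaces which span a single knot. We then draw consequences for fundamental groups and for the classification of trisections.

We work in the PL category, and $M$ always denotes a closed, connected, orientable manifold.

\begin{defn}
A \emph{trisection} \cite{Koenig} of a 3-manifold $M$ consists of three handlebodies $H_1,H_2,H_3$ covering $M$, such that the intersections $S_{ij}=H_i\cap H_j$ are connected surfaces whose common boundary is the link $B=H_1\cap H_2\cap H_3$. It is \emph{incompressible} if every $H_i$, every $S_{ij}$ and every component of $B$ is $\pi_1$-injective in $M$.
\end{defn}

\begin{thm}\label{main3}
A 3-manifold $M$ has an incompressible trisection if and only if one of the following holds.
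\begin{enumerate}
\item $\pi_1(M)$ is not virtually solvable.
\item $\pi_1(M)$ is infinite, and $M$ is Seifert fibered over $S^2$ with at most three exceptional fibers.
\end{enumerate}
In the first case $B$ can be chosen to be a knot.
\end{thm}

The first case follows from a theorem that holds in higher dimensions as well. To state it we need some terminology.

\begin{defn}
A \emph{partition} of a compact $d$-manifold is a finite cover by subpolyhedra $H_c$, indexed by \emph{colors} $c$, with the following local form. Near a point lying in exactly $k+1$ of the $H_c$, it is the product of $\mathbb R^{d-k}$ (or of a half-space) with the division of $\{x\in\mathbb R^{k+1}:\sum x_j=0\}$ into the cones $\{x_i=\max_jx_j\}$. For a nonempty set $K$ of colors put $H_K=\bigcap_{c\in K}H_c$. The components of $H_K$ are the \emph{strata of type $K$}. They have codimension $|K|-1$.

An \emph{$n$-section} of an $n$-manifold $M$ is a partition with colors $1,\dots,n$ in which $B=H_{\{1,\dots,n\}}$ is a circle and every other $H_K$ is a 1-handlebody, that is, a single ball with 1-handles attached. It is \emph{incompressible} if every $H_K$ is $\pi_1$-injective in $M$.
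\end{defn}

Thus a 3-section is a trisection in which $B$ is a knot. The multisections of \cite{RT} and \cite{CMRZ} are different objects, with fewer pieces and a central stratum of higher dimension.

\begin{thm}\label{mainn}
Let $M$ have dimension $n\ge3$. If $\pi_1(M)$ surjects onto a non-elementary word hyperbolic group, then $M$ has an incompressible $n$-section.
\end{thm}

\begin{corr}\label{groups}
For such $M$, the group $\pi_1(M)$ is the colimit of an $(n-1)$-simplex of finitely generated free subgroups. The development is homotopy equivalent to the universal cover of $M$. In particular, the group of a closed, orientable hyperbolic 3-manifold acts on a contractible 2-complex, with free stabilizers and with one triangle as a strict fundamental domain.
\end{corr}

The group of a non-Haken manifold fixes a point whenever it acts on a tree, so two is the least dimension that could appear in the last statement. We do not claim that the complex is nonpositively curved, or that our trisections satisfy the disk-condition.

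The proof reroutes the handles of an $n$-section, a few at a time, along long loops. The move that does this was suggested by Wilson's plugs for flows \cite{Wilson}, and the estimate that controls it is a form of Baumslag's lemma on big powers \cite{Baumslag}. Each move uses up some genus in one surface stratum, and the argument closes because this genus can be regenerated.

Section 2 gives examples and settles the virtually solvable case. Section 3 describes the move, and section 4 collects what we need about hyperbolic groups. Theorem \ref{mainn} is proved in section 5. The last section deduces Theorem \ref{main3} and Corollary \ref{groups}, shows that $n$ pieces are needed, and treats unstabilized trisections.

\section{Examples}

\begin{ex}
The general constructions in \cite{Koenig} start from a Heegaard splitting or an open book. In each of them one handlebody carries all of $\pi_1(M)$. These trisections therefore fail to be incompressible whenever $\pi_1(M)$ is not free, and so do all of their stabilizations.
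\end{ex}

\begin{ex}\label{seifert}
Let $M$ be as in case (2) of Theorem \ref{main3}. Divide the base by a theta graph into three disks, each containing at most one cone point. The preimages are solid tori meeting in annuli, as in \cite{Gomez} and \cite{CR}. A regular fiber has infinite order \cite[Lemma 3.2]{Scott}, so this trisection is incompressible.

These are the only examples with virtually solvable group. Indeed, the free subgroups of such a group are cyclic, so in an incompressible trisection the $H_i$ are solid tori and the $S_{ij}$ are annuli. Fiber the annuli by circles. These circles are not meridians of any $H_i$, so the fibration extends over each $H_i$ with at most one exceptional fiber. The base consists of three disks glued along a theta graph, and $\pi_1(M)$ is infinite.
\end{ex}

The next example will be the seed of our construction.

\begin{ex}\label{seed}
Partition the $(n-1)$-simplex $D$ by giving color $i$ to the points whose $i$th barycentric coordinate is largest. For each $i$, the stratum that has every color except $i$ is an arc from the center to $\del D$. Let $\delta_i\subset\del D$ be a small ball about its endpoint. Let $I=[0,1]$, and let $\Sigma_i$ be a genus three surface with one boundary component, in which a boundary arc is identified with $I$. Put
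\[
V=(D\times I)\cup\bigcup_{i=1}^n(\delta_i\times\Sigma_i),
\]
and partition $V$ by projecting to $D$. Then $V$ is an orientable 1-handlebody of genus $6n$. The stratum having all the colors is an arc. Every other $V_K$ is a 1-handlebody, whose group is the free product of the $\pi_1(\Sigma_i)$ with $i\notin K$.
\end{ex}

\section{Boxes and Plugs}

Fix $n\ge3$ and a partition of an $n$-manifold $M$ with colors $1,\dots,n$. We call the 2-dimensional strata \emph{faces}. Each face misses one color. Collars and product neighborhoods are always chosen to respect partitions. They are obtained by applying the collaring theorem \cite{RS} one stratum at a time.

\begin{defn}
A \emph{box} is an embedded $\Delta\times I\subset M$, where $\Delta$ is a partitioned $(n-1)$-ball, such that the partition of $M$ restricts to the product partition and the following hold.
\begin{itemize}
\item Each stratum $e$ of $\Delta$, called a \emph{cell}, is a ball. Either $e\cap\del\Delta$ is empty, and $e$ is an \emph{interior cell}, or it is a ball of codimension one in $e$, and $e$ is a \emph{boundary cell}.
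\item There is at least one 0-cell, and every 0-cell is an endpoint of a boundary 1-cell.
\end{itemize}
\end{defn}

The 0-cells are the points where $B$ crosses $\Delta$, and they are interior cells. We use two kinds of boxes. A \emph{small box} is a neighborhood $D\times I$ of a point of $B$, with $D$ as in Example \ref{seed}. A \emph{handle box} has $\Delta=W\cup(\del W\times[0,1])$, where $W$ is a ball of a single color, $\del W$ is partitioned by the other colors with all strata balls, and the collar has the product partition. When $n=3$, one should think of $W$ as a meridian disk.

\begin{defn}\label{plugdef}
Let $\Delta\times I$ be a box, and let $e_0$ be a boundary 1-cell, ending at $p\in\del\Delta$. Let $T$ be a one-holed torus in the interior of the face containing $e_0\times I$, which meets the box exactly in the arc $I=p\times I\subset\del T$. Let $J=\overline{\del T-I}$. Choose a small ball $\delta\subset\del\Delta$ about $p$, let $\delta'=\overline{\del\Delta-\delta}$, and extend $\delta\times I$ to a thin product $\delta\times T\subset M$. The boundary of the abstract product $\Delta\times T$ is the union of
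\[
Y=(\Delta\times I)\cup(\delta\times T)\quad\text{and}\quad Y'=(\Delta\times J)\cup(\delta'\times T),
\]
and $Y$ lies in $M$. Put
\[
M^+=M\cup_Y(\Delta\times T),\qquad M'=\overline{M-Y}\cup Y'\subset M^+.
\]
Both $Y$ and $Y'$ are partitioned by projection to $\Delta$, so $M'$ is partitioned. We say that it results from \emph{plugging the box along $T$}.
\end{defn}

For a handle box in dimension three, picture the handle as the binding of a book, one of whose pages contains $T$. The move pushes the binding across $T$. The other pages are dragged along, and each acquires a parallel copy of $T$.

\begin{lem}\label{product}
Let $e$ be a ball whose boundary is divided into two balls $a,a'$. Then $e\times T$ is a product, pinched along the boundary, between $(e\times I)\cup(a\times T)$ and $(e\times J)\cup(a'\times T)$. In particular these two manifolds are homeomorphic relative to their common boundary, and each is a deformation retract of $e\times T$.
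\end{lem}

\begin{proof}
The pair $(e\times T,a\times T)$ is homeomorphic to $(a\times T)\times([0,1],0)$. The set $(e\times I)\cup(a\times T)$ is $a\times T$ with a ball attached along a ball in its boundary, so it is ambient isotopic to $a\times T$ in $\del(e\times T)$.
\end{proof}

\begin{prop}\label{plug}
Both $M$ and $M'$ are deformation retracts of $M^+$, and the resulting equivalence $M'\to M$ is homotopic to a homeomorphism. Plugging a box in an $n$-section gives an $n$-section.
\end{prop}

\begin{proof}
The first statement is Lemma \ref{product} for $(\Delta,\delta)$. For each cell $e$, the move replaces
\[
Y_e=(e\times I)\cup((e\cap\delta)\times T)\quad\text{by}\quad Y'_e=(e\times J)\cup((e\cap\delta')\times T)
\]
in the stratum of the same type. If $e$ is a boundary cell, let $e_+$ be the ball $\overline{\del e-\del\Delta}$. There are four cases.

(i) The cell $e$ is interior. Then $e\times I$ is replaced by $e\times J$, which does not change the homeomorphism type.

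(ii) The cell $e$ is a boundary cell missing $\delta$. By Lemma \ref{product}, $Y'_e\cong Y_e\cup(e_+\times T)$ relative to the boundary. So the stratum is changed by a boundary connected sum with $e_+\times T$, which is a 1-handlebody.

(iii) The cell $e$ properly contains $e_0$. Since $\delta$ is a small neighborhood of $p$, both $e\cap\delta'$ and $e_+\cap\delta$ are balls. Lemma \ref{product} again gives $Y'_e\cong Y_e\cup(e_+\times T)$ relative to the boundary. This time $e_+\times T$ is attached along $(e_+\times I)\cup((e_+\cap\delta)\times T)$, so by the same lemma it is a pinched collar. The homeomorphism type does not change.

(iv) The cell is $e_0$. The face loses the boundary summand $(e_0\times I)\cup T$, which is replaced by the disk $e_0\times J$.

Hence $B$ remains a circle and the other strata remain 1-handlebodies.
\end{proof}

\section{Free Subgroups of Hyperbolic Groups}

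Let $Q$ be a word hyperbolic group, with word length $|\cdot|$. An element $w$ of infinite order has attracting and repelling points $w^\pm\in\del Q$. By a \emph{power} we always mean a power with nonzero exponent. We use the following standard facts \cite[III.H, III.$\Gamma$]{BH}, \cite{CDP}.
\begin{itemize}
\item Quasigeodesics with the same endpoints are uniformly close. A path whose subpaths of length at most $L$ are $(\lambda_0,\lambda_0)$-quasigeodesics is a $(\lambda,\lambda)$-quasigeodesic, provided that $L$ is large in terms of $\lambda_0$. Here $\lambda$ does not depend on $L$.
\item A finitely generated subgroup is quasiconvex if and only if it is undistorted. Hence finitely generated subgroups of quasiconvex free groups are quasiconvex. Centralizers of elements are quasiconvex, and there are finitely many conjugacy classes of torsion elements.
\item An element that fixes $w^+$ commutes with a power of $w$.
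\item If $g_m\to\xi$ and $g_m^{-1}\to\eta$ with $\xi,\eta\in\del Q$, then $g_m$ converges to $\xi$ uniformly on compact subsets of $\del Q-\{\eta\}$.
\end{itemize}
We also use a pigeonhole principle.
\begin{itemize}
\item[(P)] Let $G<Q$. If the number of elements $w^s$ within distance $R$ of a coset $gG$ exceeds the size of the $R$-ball, then $gGg^{-1}$ contains a power of $w$.
\end{itemize}
Indeed, $w^sz$ and $w^tz$ lie in $gG$ for some $z$ and some $s\ne t$. In particular, a quasiconvex subgroup with $w^+$ in its limit set contains a power of $w$.

\begin{lem}\label{malnormal}
Suppose that $Q$ is non-elementary and has no nontrivial finite normal subgroup. Let $\mathcal C$ be a finite set of nontrivial conjugacy classes, and let $r\ge1$. Then $Q$ has a malnormal quasiconvex free subgroup of rank $r$ that meets no class in $\mathcal C$.
\end{lem}

\begin{proof}
By \cite[Theorem 6.14]{DGO}, $Q$ contains hyperbolically embedded free subgroups of every finite rank. These are almost malnormal \cite[Proposition 4.33]{DGO}, hence malnormal, and they are quasiconvex \cite{Sisto}. Take one that is a free product of $|\mathcal C|+1$ factors of rank $r$. Each factor is malnormal and quasiconvex in $Q$, and each class in $\mathcal C$ meets at most one factor.
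\end{proof}

\begin{lem}\label{twist}
Let $w,\beta\in Q$ generate a free group of rank two, and let $\mathcal G$ be a finite set of quasiconvex subgroups. For all large $k$, every conjugate of a member of $\mathcal G$ that contains a power of $w^k\beta$ contains a power of $w$.
\end{lem}

\begin{proof}
Since $\beta w^+\ne w^-$, the paths labelled $w^k\beta w^k$ are quasigeodesics with constants independent of $k$. For large $k$ the same then holds for the periodic line labelled $\cdots w^k\beta w^k\beta\cdots$. If $gGg^{-1}$ contains a power of $w^k\beta$, this line has both ends in the limit set of $gG$. So it lies within distance $R$ of $gG$, where $R$ is independent of $k$ and $g$. It passes through $1,w,\dots,w^k$, and (P) applies.
\end{proof}

Say that $\Omega\subset Q$ \emph{avoids} $\xi\in\del Q$ if $\Omega=\Omega^{-1}$, the set $\Omega$ does not accumulate at $\xi$, and no element of $\Omega$ fixes $\xi$.

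\begin{lem}\label{long}
Let $v$ have infinite order. Suppose that $\Omega$ avoids $v^+$, that $\Theta$ avoids $v^-$, and that $\Omega_0$ does not accumulate at $v^+$. There is a $\lambda$ such that, for all large $N$, every broken geodesic with segments
\begin{equation}\label{word}
g_0\;v^N t_1 v^{-N}\;g_1\;v^N t_2 v^{-N}\cdots g_{r-1}\;v^N t_r v^{-N}\;g_r
\end{equation}
is a $(\lambda,\lambda)$-quasigeodesic, provided that $r\ge1$, all $t_s\in\Theta$, all of $g_1,\dots,g_{r-1}$ lie in $\Omega$, and $g_0^{-1},g_r\in\Omega_0$. In particular, for large $N$ no such product is trivial.
\end{lem}

\begin{proof}
The Gromov products $(g\cdot v^N)_1$ are bounded for $g\in\Omega\cup\Omega_0$ and $N\ge0$. We claim that for some $C$,
\[
|v^{-N}gv^N|\ge 2|v^N|+|g|-C\qquad(g\in\Omega,\ N\ge0).
\]
The broken geodesic through $v^N,1,g,gv^N$ has bounded Gromov products at both corners, so hyperbolicity gives the claim when $|g|$ exceeds a fixed constant. For each of the finitely many other $g$, it follows from $gv^+\ne v^+$. In the same way $|v^Ntv^{-N}|\ge2|v^N|+|t|-C$ for $t\in\Theta$, after enlarging $C$.

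A subpath of \eqref{word} shorter than $|v^N|$ lies in a subpath labelled $v^{-N}g_sv^N$, $v^Nt_sv^{-N}$, $g_0v^N$ or $v^{-N}g_r$. It is therefore geodesic up to an additive error independent of $N$. Now apply the local-to-global principle.
\end{proof}

\section{The Existence Theorem}

A non-elementary hyperbolic group remains so after dividing by its maximal finite normal subgroup. Theorem \ref{mainn} is therefore a consequence of the following more precise statement.

\begin{thm}\label{precise}
Let $M$ have dimension $n\ge3$. Let $\rho\colon\pi_1(M)\to Q$ be a surjection onto a non-elementary hyperbolic group with no nontrivial finite normal subgroup, and let $\mathcal C$ be a finite set of nontrivial conjugacy classes of $Q$. Then $M$ has an $n$-section such that each $\pi_1(H_K)\to Q$ is injective, with quasiconvex image meeting no class in $\mathcal C$.
\end{thm}

Fix $\rho$ and $\mathcal C$. A \emph{lift} of a connected subset of $M$ is a component of its preimage in the cover with deck group $Q$.

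\begin{defn}
A \emph{system} is an $n$-section together with finitely many disjoint boxes and a point $*\in B$ outside the boxes. Delete from each $H_K$ the sets $e\times(0,1)$, where $e$ runs over the interior cells of type $K$ of all the boxes. The components of what remains are the \emph{cut strata} of type $K$.

The \emph{ports} of a box are the sets $e\times I$ for its boundary cells, and the sets $e\times0$ and $e\times1$ for its interior cells. Each port \emph{belongs} to the cut stratum of its own type that contains it. The \emph{base face} $F_i$ is the cut face that contains $*$ and misses color $i$.
\end{defn}

A cell contained in an interior cell is interior. So if $L\subset K$, each cut stratum of type $K$ lies in a single cut stratum of type $L$.

\begin{defn}
Let $w$ be a simple closed curve in the interior of a cut face, disjoint from the boxes and of infinite order in $Q$. Choose a lift $\wt w$, and write $w$ also for a generator of its stabilizer. The curve is \emph{clean} if
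\begin{itemize}
\item every lift of a cut stratum that is preserved by a power of $w$ contains $\wt w$, and
\item no power of $w$ commutes with a nontrivial torsion element.
\end{itemize}
A system is \emph{good} if it satisfies the following conditions.
\begin{itemize}
\item[(G1)] The group of each cut stratum injects into $Q$, with quasiconvex image meeting no class in $\mathcal C$.
\item[(G2)] Distinct ports of a lift of a box belong to distinct lifts of cut strata.
\item[(G3)] Each base face $F_i$ contains a clean nonseparating curve $w_i$.
\end{itemize}
\end{defn}

A good system with no boxes gives the $n$-section that we want. We reach one as follows.
\begin{enumerate}
\item Construct a good system whose base faces have genus three.
\item Show that a box next to $*$ can be plugged and discarded, at the cost of one unit of genus in one base face.
\item Regain the lost genus by plugging small boxes, and repeat.
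\end{enumerate}

\begin{prop}\label{start}
There is a good system whose base faces have genus three.
\end{prop}

\begin{proof}\

\smallskip
\noindent\textit{Step 1.}\ \
Take $U<Q$ of rank $6n$ from Lemma \ref{malnormal}. Embed the manifold $V$ of Example \ref{seed} in $M$ as a regular neighborhood of a rose, so that $\pi_1(V)$ maps isomorphically to $U$. Triangulate $\overline{M-V}$ so that the strata of $\del V$ are subcomplexes. The pieces $V_1,\dots,V_n$ and the dual cells of the vertices form a partition of $M$, with one color for each piece.

The nerve of this partition is a simplicial complex of dimension at most $n$, and it contains the simplex $\sigma=\{V_1,\dots,V_n\}$. The intersection corresponding to a simplex not in $\sigma$ is the dual cell of a simplex in $\overline{M-V}$ or in a stratum of $\del V$. So it is a single ball.

\smallskip
\noindent\textit{Step 2.}\ \
We reduce the number of colors to $n+1$. Let $\tau\not\subset\sigma$ be a simplex of the nerve, of dimension $d\ge1$. In the union of the pieces indexed by $\tau$, the ball corresponding to $\tau$ has a neighborhood which is its product with a small $d$-simplex. Make this neighborhood into a new piece. The effect on the nerve is a stellar subdivision at $\tau$. The new strata are products of balls, and a surviving stratum loses at most a regular neighborhood of a ball in its boundary. So the conclusions of Step 1 persist.

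We now subdivide and color the nerve in rounds $j=1,\dots,n$ (compare \cite{IKN}). Before round $j$, the uncolored vertices span a complex of dimension at most $n-j+1$, and those in $\sigma$ are $V_j,\dots,V_n$. Subdivide every uncolored $(n-j+1)$-simplex that does not contain $V_j$. None of these lies in $\sigma$. Give color $j$ to $V_j$ and to the new vertices. No two of these vertices are adjacent, and the remaining uncolored vertices span a complex of dimension at most $n-j$. After round $n$ the uncolored vertices are pairwise nonadjacent, and we give them color $0$.

We obtain a partition $\mathcal P$ with colors $0,\dots,n$. Its strata correspond bijectively to the simplices of the nerve, and all of them are balls except for the $V_K$.

\smallskip
\noindent\textit{Step 3.}\ \
Merge color $0$ into color $n$. In the local model, replacing $x_0,x_n$ by $\max(x_0,x_n)$ and $x_0-x_n$ shows that the result is a partition. It also shows that this partition is a product near each \emph{wall}, meaning each stratum $W$ of $\mathcal P$ of type $\{0,n\}$. Surround each wall by a thin handle box.

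Up to collars, the cut strata are the strata of $\mathcal P$ that do not lie in walls. Distinct ports of a box belong to distinct cut strata, because they correspond to distinct simplices of the nerve. Every stratum of dimension at least two consists of cut strata joined by 1-handles, so it is a 1-handlebody. Put $*$ on the arc $V_1\cap\dots\cap V_n$.

\smallskip
\noindent\textit{Step 4.}\ \
We make $B$ connected. Every stratum of $\mathcal P$ of dimension at least two has connected nonempty boundary, so the 1-dimensional strata of $\mathcal P$ form a connected graph. An edge of this graph that is not in $B$ lies in a wall, and it misses a color $c\notin\{0,n\}$. It is a side of a disk stratum of $\mathcal P$ that has all colors except $c$ and $n$. Push it into that disk and off the boxes. This gives disjoint arcs, properly embedded in cut faces other than the base faces, whose union with $B$ is connected. Keep a minimal subset of the arcs with this property.

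For each arc kept, give the missing color $c$ to a thin tube around it. (For $n=3$ this is the stabilization move of \cite{Koenig}.) This cuts a face along the arc and performs a band move on $B$. It adds a 1-handle to every other $H_K$ with $c\in K$, and it changes the remaining $H_K$ by isotopy. By minimality, $B$ becomes a single circle. The other strata are 1-handlebodies, so they have nonempty boundary, and by induction on dimension they all contain $B$. Thus every $H_K$ is connected, and we have an $n$-section.

Put a handle box across the middle of each tube. The cut strata are the same as before up to isotopy, except that some disks and arcs have been divided into smaller ones. Consider the ports of a new box. Its two ends lie in different cut strata of type $\{c\}$, since the two ends of the edge are different $n$-simplices of the nerve. Among the ports at one end, and among the ports of boundary cells, the only repeated types come from the two 0-cells and the two boundary 1-cells. These lie on opposite sides of the arc, and the arc separates its disk. Hence distinct ports belong to distinct cut strata, and (G2) holds.

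\smallskip
\noindent\textit{Step 5.}\ \
Write $U=U_1*\dots*U_n$, where $U_i$ is the image of $\pi_1(\Sigma_i)$. The cut strata with nontrivial group all contain $*$, and the one of type $K$ has group $U_K=\langle U_j:j\notin K\rangle$. This gives (G1). The base faces are copies of the $\Sigma_i$.

Let $w_i\in U_i$ represent a nonseparating curve in $F_i$ that misses the boxes. If a power of $w_i$ lies in $gU_Kg^{-1}$, then $g\in U$ by malnormality. The free product structure then gives $i\notin K$ and $g\in U_K$, so the lift in question contains $\wt w_i$. An element commuting with a power of $w_i$ lies in the torsion-free group $U$. This proves (G3).
\end{proof}

\begin{prop}\label{step}
In a good system, suppose that the cut stratum of $B$ containing $*$ ends at a 0-cell of a box $\Delta\times I$. Let $e_0$ be a boundary 1-cell at this 0-cell, and let $i$ be the color that it misses. If $F_i$ has genus at least three, then the box can be plugged so that the new $n$-section and the remaining boxes form a good system.

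The genus of $F_i$ drops by at most one, and the genera of the other base faces do not drop. If the box is small, each of the other base faces gains one unit of genus.
\end{prop}

\begin{proof}\

\smallskip
\noindent\textit{Step 1.}\ \
We define a family of tori. Write $F=F_i$ and $w=w_i$, and note that $e_0\times I\subset F$. Let $F^\circ$ be the closure of the part of $F$ outside all boxes. It is isotopic to $F$, and its boundary contains $p\times I$, where $p$ is the end of $e_0$ on $\del\Delta$. Take the midpoint $o$ of this arc as base point, and identify $\pi_1(F,o)$ with its image in $Q$. Let $\wt F$ be the lift through the base point of the cover.

Choose three disjoint one-holed tori in the interior of $F^\circ$. The first is a neighborhood of $w\cup\beta$, where $\beta$ is a curve crossing $w$ once. The second contains a nonseparating curve $u$. Choose an embedded arc from $o$ to the third torus which crosses $w$ once, then crosses $u$ once, and misses $\beta$. Let $T_0$ be the third torus together with a band along this arc, ending on $p\times I$. Put $A=\pi_1(T_0,o)$. We base $w$ and $u$ at $o$ using the arc, and we base $\beta$ using the arc and part of $w$.

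Let $\tau_w$ and $\tau_u$ be the Dehn twists, and put
\[
T=\tau_w^k\tau_u^N(T_0),\quad w'=\tau_w^k(\beta),\quad v=w^kuw^{-k},\quad A'=w^kAw^{-k}.
\]
With suitable orientations, $\pi_1(T,o)=v^NA'v^{-N}$ and $w'$ represents $w^k\beta$. The curve $w'$ is disjoint from $T$, and it does not separate $F^\circ-T$. We will plug along $T$, choosing first $k$ and then $N$.

\smallskip
\noindent\textit{Step 2.}\ \
We claim that for large $k$ the curve $w'$ is clean, and that
\begin{itemize}
\item[($\dagger$)] no conjugate in $Q$ of $A$ or of $\langle u\rangle$ contains a power of $w'$ or of any $w_j$.
\end{itemize}
Suppose that a power of $w_j$ lies in $gAg^{-1}$ or $g\langle u\rangle g^{-1}$. Then it preserves $g\wt F$, so $g\wt F$ contains $\wt w_j$. This forces $j=i$ and $g\in\pi_1(F)$. But in $H_1(F)$ no nonzero multiple of $w$ lies in the image of $A$ or of $\langle u\rangle$. This proves ($\dagger$) for the $w_j$.

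Now apply Lemma \ref{twist}. Let $\mathcal G$ consist of $A$, $\langle u\rangle$, the groups of the cut strata, and the centralizers of representatives of the nontrivial torsion classes. For large $k$ we obtain ($\dagger$) for $w'$, and also the condition on torsion. Moreover, a lift of a cut stratum that is preserved by a power of $w^k\beta$ is preserved by a power of $w$. It therefore contains $\wt w$, hence all of $\wt F$, and hence $\wt w'$. This proves the claim.

\smallskip
\noindent\textit{Step 3.}\ \
We fix $k$. Call a port of $\Delta\times I$ \emph{active} if it does not contain $e_0\times I$. Lift the box through the base point. For an active port $q$, let $\wt Z_q$ be the lift of a cut stratum to which the lifted port belongs, and let $G_q$ be its stabilizer.

The lift $\wt Z_q$ does not contain $\wt F$. Otherwise the port of the same type containing $e_0\times I$ would also belong to $\wt Z_q$, contrary to (G2). Since $w$ is clean, $G_q$ contains no power of $w$. So $w^+$ has a closed neighborhood $O\subset\del Q$ disjoint from the union $\Lambda$ of the limit sets of the $G_q$. Put
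\[
\Omega=\{g\ne1: g\wt Z_{q'}=\wt Z_q\text{ for some active ports }q,q'\}.
\]
This set is symmetric. It lies in finitely many cosets $G_qh$, so it accumulates only in $\Lambda$. By the convergence property, only finitely many elements of $\Omega$ fix a point of $O$. Those of infinite order have two fixed points each. Those of finite order do not fix $w^+$, because $w$ is clean, and so they fix no point near $w^+$. The points $v^+=w^ku^+$ are distinct and tend to $w^+$ as $k\to\infty$. We can therefore fix $k$ so that Step 2 holds, $v^+\notin\Lambda$, and $\Omega$ avoids $v^+$.

The quasiconvex group $A'$ contains no power of $v$, again by homology. So its limit set misses $v^-$. This limit set contains the fixed points of all nontrivial elements of $A'$. Hence $\Theta=A'-\{1\}$ avoids $v^-$.

\smallskip
\noindent\textit{Step 4.}\ \
We describe the new cut strata, working in the space $M^+$ of Definition \ref{plugdef}. Fix a type. To the old cut strata of this type add $e\times J$ for each interior cell $e$ of $\Delta$ of this type, and $e\times T$ for each boundary cell of this type. Each component $Z^+$ of the result contains exactly one new cut stratum $Z'$. In cases (ii) and (iii) of Proposition \ref{plug}, $e\times T$ deformation retracts to $Y'_e$. In case (iv) it meets $Z'$ in a disk. So $Z'\subset Z^+$ is a homotopy equivalence, except that $Z^+\simeq Z'\vee T$ when $Z^+$ contains $F$.

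On the other hand, $e\times T$ deformation retracts to $Y_e$ in cases (iii) and (iv), which are the cases giving the inactive ports. So up to homotopy $Z^+$ is built from old cut strata by attaching
\begin{itemize}
\item an arc between the two ports of each interior cell, and
\item a copy of $T$, by a single point, at the port of each active boundary cell.
\end{itemize}
Choose a point in each port. An \emph{excursion} is a passage along one of these arcs or an essential loop in one of these copies of $T$. A path in $Z^+$ between points of old cut strata is homotopic to a \emph{reduced} path $\gamma_0\epsilon_1\gamma_1\cdots\epsilon_r\gamma_r$. Here the $\gamma_s$ lie in old cut strata, the $\epsilon_s$ are excursions, and no $\gamma_s$ with $0<s<r$ is a null-homotopic loop.

A path with both ends in the box has a \emph{value} in $Q$, obtained by closing it up in the box. The value of an excursion lies in $v^N\Theta v^{-N}$, since an arc closes up to $\del T$, which is essential in $T$. For $0<s<r$, the value of $\gamma_s$ lies in $\Omega$. Indeed, if the value were trivial, then the two ends of $\gamma_s$ would be the same port by (G2), and $\gamma_s$ would be null-homotopic by (G1).

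Join $o$ to each of the other boxes by a fixed path, so that paths ending in those boxes have values too. Paths in old cut strata from an active port to a port of any box then have values in a finite union $\Omega_0$ of cosets $G_qh$. This set is independent of $N$, and it does not accumulate at $v^+$. So Lemma \ref{long} applies to every reduced path between ports with $r\ge1$.

\smallskip
\noindent\textit{Step 5.}\ \
We check that the new system is good when $N$ is large. A reduced path between ports with $r\ge1$ has nontrivial value. Together with the old (G2), this gives (G2) for the remaining boxes. Together with the old (G1), it shows that $\pi_1(Z^+)$ injects into $Q$.

The groups of the old cut strata and the group $A'$ are undistorted. So the word length in $\pi_1(Z^+)$ of a reduced loop is at most linear in the length of the path \eqref{word}. That path is a quasigeodesic, so $\pi_1(Z^+)$ is undistorted. The same holds for its free factor $\pi_1(Z')$.

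A nontrivial element of $\pi_1(Z^+)$ is conjugate within that group to one of the following:
\begin{itemize}
\item[(a)] a loop in an old cut stratum;
\item[(b)] a loop in a copy of $T$;
\item[(c)] a cyclically reduced loop with at least one excursion.
\end{itemize}
Elements of kinds (a) and (b) lie in no class of $\mathcal C$, by the old (G1). An element of kind (c) translates along a $(\lambda,\lambda)$-quasigeodesic line, with period at least $2|v^N|$. Its stable length therefore tends to infinity with $N$, uniformly in the element. This completes (G1).

For (G3) we use $w'$ and the $w_j$ with $j\ne i$. These are nonseparating curves in the new base faces, and they are clean in the old system. Let $x$ be one of them, and suppose that a power $x^m$ preserves a lift $\wt Z'$ of a new cut stratum. Then $x^m$ lies in the stabilizer $\pi_1(Z^+)$ of the lift $\wt Z^+\supset\wt Z'$.

Kind (b) is excluded by ($\dagger$). Suppose that $x^m$ is of kind (c). Then its line is uniformly close to $\langle x\rangle$, and it contains a geodesic from some $h$ to $hv^N$. So $h,hv,\dots,hv^N$ lie within a distance of $\langle x\rangle$ that does not depend on $N$. For large $N$, (P) then contradicts ($\dagger$).

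Thus $x^m$ is of kind (a), which means that it preserves a lift of an old cut stratum inside $\wt Z^+$. It follows that $\wt x\subset\wt Z^+$. So $\wt x$ lies in some lift of $Z'$ inside $\wt Z^+$, and that lift is preserved by $x$. Distinct lifts of $Z'$ inside $\wt Z^+$ have stabilizers with trivial intersection, since $\pi_1(Z')$ is a free factor. Hence $\wt x\subset\wt Z'$, and $x$ is clean in the new system.

Finally, by the four cases of Proposition \ref{plug}, the new cut faces are obtained from the old ones by attaching bands, by taking boundary sums with $T$, and by removing one copy of $T$ from $F$. In a small box every 1-cell other than $e_0$ falls under case (ii). This gives the statements about genus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Consider a good system whose base faces have genus at least three. One exists by Proposition \ref{start}.

Adding a small box next to $*$ gives another good system. Indeed, only $B$ is cut. The lifts of the cut strata of $B$ are arcs or lines by (G1), so the two ports on $B$ of a lift of the new box belong to different lifts. Its other ports have distinct types. We may now apply Proposition \ref{step} to the new box, with any color $i$ that we choose. Do this once for each $i=1,\dots,n$ in turn. Each face has genus at least three when its turn comes. At the end the boxes are the same as before, and the genus of every base face has gone up by at least $n-2\ge1$.

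If any box remains, then the cut stratum of the circle $B$ that contains $*$ is an arc. It ends at a 0-cell of some box, and that 0-cell lies on a boundary 1-cell. Proposition \ref{step} removes this box, and it leaves all base faces with genus at least three. Repeating the process gives a good system with no boxes. Its cut strata are the $H_K$, so (G1) is the desired conclusion.
\end{proof}

\section{Consequences}

To apply the theorem to 3-manifolds we need the following known consequence of geometrization. See \cite{AFW} for background.

\begin{lem}\label{quotient}
If $M$ is a 3-manifold and $\Gamma=\pi_1(M)$ is not virtually solvable, then $\Gamma$ surjects onto a non-elementary hyperbolic group.
\end{lem}

\begin{proof}
If $M$ is hyperbolic, use $\Gamma$ itself. If $M$ is Seifert fibered, use the group of the base orbifold. Otherwise $M$ is a nontrivial connected sum, or it is irreducible and contains an incompressible torus. Then $\Gamma$ splits nontrivially over a subgroup that is trivial or $\mathbb Z^2$, and this subgroup is separable \cite{Hempel}, \cite{Hamilton}.

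Every vertex of the Bass--Serre tree has valence at least two. Some vertex has valence at least three, since otherwise $\Gamma$ would be solvable. By separability, there is a normal subgroup $\Gamma_0$ of finite index whose quotient graph has the same two properties. So the fundamental group of this finite graph is free of rank at least two. The kernel of the map from $\Gamma_0$ onto it is generated by the vertex stabilizers of $\Gamma_0$, and is therefore normal in $\Gamma$. The quotient of $\Gamma$ by this kernel is virtually free and non-elementary.
\end{proof}

Theorem \ref{main3} now follows from Lemma \ref{quotient}, Theorem \ref{mainn} and Example \ref{seifert}.

\begin{proof}[Proof of Corollary \ref{groups}]
Take an incompressible $n$-section and a base point on $B$. The subgroups $\pi_1(H_K)$ form a simplex of free groups. Its development $X$ has one $(|K|-1)$-simplex for each coset of $\pi_1(H_K)$, that is, for each component of the preimage of $H_K$ in the universal cover. The universal cover is the homotopy colimit of these components, ordered by inclusion. Each of them is contractible, so the universal cover is homotopy equivalent to $X$. In particular $X$ is simply connected, and so $\pi_1(M)$ is the colimit of the $\pi_1(H_K)$ by \cite[II.12]{BH}.
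\end{proof}

A hyperbolic 3-manifold cannot be covered by three open sets with amenable images in $\pi_1$; see \cite{GGH}. For free images, the next proposition shows that Theorem \ref{mainn} gives the exact number of sets when $M$ is aspherical.

\begin{prop}
Suppose that an aspherical $n$-manifold $M$ is covered by $k$ open sets, every component of which has free image in $\Gamma=\pi_1(M)$. Then $k\ge n$.
\end{prop}

\begin{proof}
Let $X$ be the nerve of the cover of the universal cover by the components of the preimages of these sets. It has dimension at most $k-1$. Each simplex stabilizer fixes the vertices of the simplex, so it is free. Hence the equivariant homology spectral sequence \cite[VII.7]{Brown} gives $H^\Gamma_j(X)=0$ for $j>k$. A partition of unity gives an equivariant map from the universal cover to $X$. So the identity map of $H_n(\Gamma)\cong\mathbb Z$ factors through $H^\Gamma_n(X)$, and $n\le k$.
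\end{proof}

A stabilization of a trisection adds to $H_i$ a neighborhood of a nonseparating arc in $S_{jk}$. Koenig \cite{Koenig} showed that the trisections of $S^3$ do not all arise by stabilization from a finite list. Theorem \ref{precise} gives the same conclusion for most other 3-manifolds, even among trisections with injective handlebodies.

\begin{prop}
Let $M$ be a 3-manifold whose group is not virtually solvable. Then $M$ has infinitely many pairwise non-isotopic trisections that have $\pi_1$-injective handlebodies and are not stabilizations of any other trisection.
\end{prop}

\begin{proof}
Fix $\rho\colon\pi_1(M)\to Q$ as in Theorem \ref{precise}. Given $\mathcal C$, take the trisection provided by that theorem. Each stabilization raises the total genus, so this trisection is obtained from an unstabilized one by finitely many stabilizations. A stabilization attaches a 1-handle to one handlebody and changes the other two by isotopy. Hence the handlebody groups of the unstabilized trisection also inject into $Q$, and they meet no class in $\mathcal C$.

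These groups are not all trivial, since only $S^3$ has a trisection into three balls. Add to $\mathcal C$ the class of a nontrivial element of one of them, and repeat. An isotopy preserves the conjugacy classes carried by each handlebody, so the trisections produced in this way are pairwise non-isotopic.
\end{proof}

\end{document}
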